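# Ranked MSO enumeration and direct access over compressed forests

Claude

*Autonomous unpublished manuscript*

## Abstract

Lohrey showed that the answers to an MSO query with free first-order variables on a grammar-compressed word can be listed in any MSO-definable order, with linear preprocessing and constant delay. He left open the extensions to free set variables and to forests. We prove both at once, with linear preprocessing and output-linear delay. For first-order variables we also show that the $j$-th answer in any MSO-definable order can be computed in logarithmic time. On compressed data this was known only for the lexicographic order on words.

## 1. Results

Fix formulas $\varphi(X)$ and $\psi(X,Y)$ of monadic second-order logic (MSO), where $X$ and $Y$ are $k$-tuples of set variables. The input is a *forest straight-line program* (FSLP) $G$ for a labelled, ordered, unranked forest with $N$ vertices. The number $N$ may be exponential in $|G|$. Straight-line programs (SLPs) for words are a special case.

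We assume that on the input forest $\psi$ defines a linear order $X_1\prec\dots\prec X_m$ on the answers to $\varphi$. We write $|X|$ for the number of vertices occurring in $X$. Vertices are printed as preorder numbers. Constants depend only on the alphabet and the formulas.

**Previous work.** The best known results on compressed inputs are the following. All have preprocessing time $O(|G|)$.

| Source | Input | Free variables | Order | Guarantee |
|---|---|---|---|---|
| Lohrey [12] | words | first-order | MSO-definable | constant delay |
| Muñoz–Riveros [15] | words | sets | not prescribed | output-linear delay |
| Lohrey–Schmid [13] | forests | sets | not prescribed | output-linear delay |
| Muñoz [14] | words | first-order | lexicographic | $j$-th answer in time $O(\log N)$ |

The last result improves an $O(\log^2N)$ bound for uncompressed words [6]. Orders given by numerical weights form a different model, for which logarithmic delay is known on uncompressed inputs [1, 7].

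**New results.** All algorithms are deterministic and all bounds are worst-case.

**Theorem 1 (ranked enumeration).** *After $O(|G|)$ preprocessing, one can print $X_1,\dots,X_m$ in this order, spending time $O(|X_i|+1)$ on $X_i$ and time $O(1)$ on reporting the end.*

**Theorem 2 (direct access).** *Suppose the free variables of $\varphi$ are first-order. After $O(|G|)$ preprocessing, given $j\le m$, one can compute $X_j$ in time $O(\log N)$ and then continue from $X_j$ in either direction with constant delay.*

**Theorem 3 (printing only the changes).** *Suppose $G$ is an SLP, and let $X_0$ be the tuple of empty sets. After $O(|G|)$ preprocessing, one can print the componentwise symmetric differences $X_i\triangle X_{i-1}$ for $i=1,\dots,m$, each in time $O(|X_i\triangle X_{i-1}|+1)$.*

Theorem 1 settles the first two open problems of [12, Section 6]. In data complexity it contains the first three rows of the table, and Theorem 2 contains the fourth. For example, the minimal dominating sets of a compressed tree can be listed in lexicographic order with output-linear delay.

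**Method and credits.** Like Bojańczyk [3] and Lohrey [12], we iterate the definable successor function, and we use the fact that a uniquely determined position cannot be pumped. There are two new ingredients.

- Section 3 gives a persistent variant of Simon's factorization forests [16]. In constant time it can be concatenated, and cut at all unpumpable positions. We apply it to paths in the grammar rather than to the input word.
- Section 6 gives a binary search that works for every MSO-definable order on a tree. It is steered by a head that visits each node a bounded number of times. This is inspired by the machines for words of Colcombet, Lhote and Ohlmann [8] and by the domination lemma of [4], but it uses neither result.

## 2. Preliminaries

A *context* is a forest with exactly one special leaf $*$, the hole. An FSLP [10, 13] is a sequence of $|G|$ rules, each defining a new variable from earlier ones:

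- $A\to a$ or $A\to a(*)$;
- $A\to BC$, horizontal concatenation, where at most one argument is a context;
- $A\to B[C]$, substitution of $C$ into the hole of the context $B$.

The last variable derives the input forest, and we assume that every variable is used. Unfolding $A$ gives its binary *derivation tree* $T_A$, labelled by operations and constants. Let $T$ be the derivation tree of the last variable. Its leaves correspond bijectively to the $N$ vertices.

An *assignment* is a map from leaves to a fixed finite set containing a symbol $0$. Its *support* is the set of leaves where it is nonzero, and $|X|$ is the size of the support. A $k$-tuple of sets is an assignment into $\Gamma=2^{\{1,\dots,k\}}$, with $0=\emptyset$. A tuple of assignments is again an assignment.

Besides Ramsey's theorem, we use four known facts.

**(F1)** On finite words and finite binary trees, MSO and finite automata define the same languages. The automata can be taken deterministic (bottom-up, for trees) [17].

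**(F2)** Every MSO formula about a forest and assignments to its vertices translates into an equivalent MSO formula about the derivation tree and assignments to its leaves. Indeed, the formula is recognized by a finite forest algebra [5], in which a tree automaton can evaluate the derivation tree; see also [13].

**(F3)** Lists can be implemented purely functionally so that concatenation, and insertion and deletion at either end, take worst-case constant time. A list occupies space linear in its length. Operations leave their arguments intact [11].

**(F4)** An FSLP can be transformed in linear time into an equivalent one of size $O(|G|)$ whose derivation tree has height $O(\log N)$ [9].

In (F4), constants for the empty forest and the trivial context can be eliminated bottom-up by keeping a hole-free copy of each context variable. This at most doubles the size and does not increase the height.

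By (F2), all formulas from now on speak about binary trees. We use a RAM with words of $\Theta(\log(N+|G|))$ bits. Only Theorem 2 needs multiplication and division.

## 3. Words with constant-time concatenation and cutting

Call a monoid $K$ *ranked* if it has a map $\operatorname{rk}:K\to\{0,\dots,D\}$ such that:

1. $\operatorname{rk}(xy)\le\min(\operatorname{rk}x,\operatorname{rk}y)$;
2. if $\operatorname{rk}(xy)=\operatorname{rk}y$, then $y=zxy$ for some $z$;
3. if $\operatorname{rk}(xy)=\operatorname{rk}x$, then $x=xyz$ for some $z$.

We require that products, ranks and the witnesses $z$ are computable with $O(1)$ arithmetic operations. We need the following examples.

- A finite monoid $M$, with $\operatorname{rk}x=|MxM|$. Conditions 2 and 3 are the standard stability property of finite monoids.
- The group $(\mathbb Z,+)$, with constant rank.
- Rational square matrices of fixed dimension, with the usual rank. Witnesses are found by Gaussian elimination.
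- The monoid $\mathcal W$ of maps $g(p,\sigma)=(p+c_\sigma,f(\sigma))$ on $\mathbb Z\times\{0,1\}$, with $\operatorname{rk}g=|\operatorname{im}f|$. If $\operatorname{rk}(g\circ g')=\operatorname{rk}g'$, then $g$ is injective on the image of $g'$, and we let $z$ undo it there. If $\operatorname{rk}(g\circ g')=\operatorname{rk}g$, the two maps have the same image, and $z$ chooses preimages, using one translation for each $\sigma$.
- A finite product of ranked monoids, with the sum of the ranks.

Fix a morphism $h:E^*\to K$ into a ranked monoid, with $h(e)$ available in constant time for each letter $e$. The alphabet $E$ need not have constant size. Write $\operatorname{rk}w$ for $\operatorname{rk}h(w)$.

A factorization $w=uev$ with $e\in E$ is *pumpable* if some $s\in K$ satisfies
$$h(ue)\,s=h(u)\qquad\text{and}\qquad s\,h(ev)=h(v).$$

**Lemma 4.** *Words can be represented by immutable structures, called ropes, that support each of the following with $O(1)$ operations:*

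- *(a) creating the empty word or a letter, and reading $h(w)$;*
- *(b) concatenation;*
- *(c) producing a list of factorizations $w=uev$, with ropes for $u$ and $v$, that includes every unpumpable factorization of $w$.*

*Proof.* Words of length at most one are stored directly. A rope for a longer word $w$ stores $h(w)$ and an (F3)-list of ropes for nonempty words $w_1,\dots,w_n$, its *children*. Here $n\ge2$ and $w=w_1\cdots w_n$, and we require:

- **(I1)** each $w_i$ is a letter or has $\operatorname{rk}w_i>\operatorname{rk}w$;
- **(I2)** $\operatorname{rk}(w_iw_{i+1})=\operatorname{rk}w$ for all $i<n$.

By (I1), the nesting depth is at most $D+1$. Part (a) is immediate.

*Concatenation.* Let $u,v$ be nonempty and put $\rho=\operatorname{rk}(uv)$. If $u$ is not a letter and has rank $\rho$, let $L_u$ be its list of children. Otherwise let $L_u$ be the one-element list $(u)$. Define $L_v$ likewise.

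The list $L_uL_v$ satisfies (I1) for $uv$. It satisfies (I2) except possibly for the last member $x$ of $L_u$ and the first member $y$ of $L_v$. If $\operatorname{rk}(xy)=\rho$, we are done.

Otherwise $\operatorname{rk}(xy)>\rho$. Replace $x,y$ by a rope for $xy$, computed recursively. This preserves (I1). If $x'$ precedes $x$, then
$$\rho\le\operatorname{rk}(x'xy)\le\operatorname{rk}(x'x)=\rho,$$
and symmetrically on the right, so (I2) holds. At least two members remain, since $xy$ and $uv$ have different ranks. The single recursive call has a larger value of $\rho$, so the total time is constant.

*Removing an end child.* Suppose we remove $w_1$. If $n=2$, the result is the rope $w_2$. Otherwise (I2) gives $\operatorname{rk}(w_2\cdots w_n)=\operatorname{rk}w$, so the remaining list satisfies both invariants.

It remains to compute its value. Since $\operatorname{rk}(w_1w_2w_3)=\operatorname{rk}(w_2w_3)$, we can find $z$ with $z\,h(w_1w_2w_3)=h(w_2w_3)$. Then
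$$h(w_2\cdots w_n)=z\,h(w).$$
Removing $w_n$ is symmetric.

*Cutting.* For a letter, return its only factorization. Otherwise consider each $i\in\{1,2,n-1,n\}$. Ropes for $w_1\cdots w_{i-1}$ and $w_{i+1}\cdots w_n$ are obtained with at most two removals. Recursively cut $w_i$, and extend each resulting factorization to $w$ by two concatenations. This gives at most $4^{D+1}$ factorizations in constant time.

We show by induction that every omitted factorization is pumpable. A factorization that is pumpable in $w_i$ remains pumpable in $w$, with the same $s$. So it suffices to consider $w_i=uev$ with $3\le i\le n-2$. Put
$$p=h(w_1\cdots w_{i-1}),\qquad x=h(w_i),\qquad q=h(w_{i+1}\cdots w_n).$$
By (I2), the elements $p$, $q$ and $pxq$ have the same rank. Hence $p=pxqa$ and $q=bpxq$ for some $a,b\in K$. The element $t=qa=bpxqa=bp$ satisfies $pxt=p$ and $txq=q$. Thus $s=h(v)\,t\,h(u)$ satisfies
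$$p\,h(ue)\,s=p\,h(u),\qquad s\,h(ev)\,q=h(v)\,q,$$
as required. ∎

Every value stored in a rope is the $h$-value of a factor of its word. In our applications these values have $O(\log N)$ bits. The temporary witnesses are computed from constantly many of them, so the operations take constant time on our RAM.

## 4. Computing with assignments

### 4.1 Handles

An *edge* of $G$ is a pair $(A,i)$, where the rule for $A$ has arguments $A_0,A_1$ and $i\in\{0,1\}$. It leads from $A$ to $A_i$. Nodes of $T_A$ correspond to paths starting at $A$.

We store paths as ropes over the alphabet of edges. The morphism $h$ is a product of finitely many components, which we introduce as they are needed.

A *handle* for an assignment $X$ on $T_A$ is `nil` if $X=0$. Otherwise let $u$ be the lowest common ancestor of the support. The handle is a record containing:

- a rope for the path from the root to $u$, and the variable $B$ at its end;
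- the value $X(u)$ if $u$ is a leaf, and otherwise handles for the restrictions of $X$ to the two subtrees $T_{B_0},T_{B_1}$ below $u$.

Handles resemble the witness trees of [2, 13], but they keep the contracted paths in a form that can be cut again. Records are immutable and may be shared. Traversed as a tree, a handle for $X\ne0$ has $2|X|-1$ records.

Two constructors take constant time.

- $\mathrm{prefix}(w,H)$ takes a path $w$ from $A$ to $B$ and a handle $H$ on $T_B$, and extends the assignment by zero to $T_A$. It prepends $w$ to the top rope of $H$, and maps `nil` to `nil`.
- $\mathrm{join}(B,H_0,H_1)$ combines handles on $T_{B_0}$ and $T_{B_1}$. If neither is `nil`, it creates a record with the empty path. Otherwise it is a call of prefix with a single edge.

**Lemma 5.** *After $O(1)$ preprocessing per rule, an assignment $X$ can be printed from its handle in time $O(|X|+1)$.*

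*Proof.* We use a variant of the bookkeeping in [13]. Precompute the number $n_A$ of vertices derived by $A$. For contexts, also precompute the number $\ell_A$ of vertices preceding the hole in preorder.

Give a vertex derived by $A$ the coordinates $(p,\sigma)$. Here $p$ is its preorder number, and $\sigma=1$ exactly if there is a hole and the vertex comes after it. Coordinates in an argument translate to coordinates in $A$ as follows.

| Rule | Vertex from | New $p$ | New $\sigma$ |
|---|---|---|---|
| $A\to BC$ | $B$ | $p$ | $\sigma$ |
| $A\to BC$ | $C$ | $p+n_B$ | $1$ if $B$ is a context, else $\sigma$ |
| $A\to B[C]$ | $B$ | $p+\sigma n_C$ | $\sigma$ if $C$ is a context, else $0$ |
| $A\to B[C]$ | $C$ | $p+\ell_B$ | $\sigma$ |

So every edge carries a map in $\mathcal W$. Make this a component of $h$. Traverse the handle from the top, composing the maps of its ropes. At each leaf, apply the composite to $(1,0)$. ∎

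### 4.2 Definable functions

An MSO formula $\theta(X,Y)$ defines a partial function $f$ on the assignments of each tree: $f(X)$ is the $Y$ satisfying $\theta(X,Y)$, if there is exactly one.

**Proposition 6.** *Fix $\theta$. After $O(1)$ preprocessing per rule, a handle for $X$ can be turned into a handle for $f(X)$ in time $O(|X|+|f(X)|+1)$. If $f(X)$ is undefined, this is detected in time $O(|X|+1)$.*

*Proof.* Add to $\theta$ the assertion that $Y$ is unique. Then on *every* binary tree, each $X$ admits at most one $Y$. Take a complete deterministic bottom-up automaton for this formula.

*Tables.* For a tree $t$, let $Q_t$ be the set of states reached on $t$ with $X=0$ and arbitrary $Y$. Let $z_t\in Q_t$ be the state reached with $X=Y=0$.

For each variable $B$, compute these data for $T_B$. For each $r\in Q_{T_B}$, also compute a handle $\mathrm{wit}(B,r)$ for some $Y$ that yields $r$ when $X=0$. At a binary rule this takes one join of earlier witnesses per state. So the cost is constant per rule. If $r\ne z_{T_B}$, then $\mathrm{wit}(B,r)$ is not `nil`.

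*The monoid.* A *step* is a triple $e=(b,i,t)$. It describes a node labelled $b$, with a hole as child $i$ and an arbitrary tree $t$ *hanging* as the other child. Write $e(q',r)$ for the state at this node when the hole has state $q'$ and $t$ has state $r$. Define Boolean matrices by
$$Z_e(q,q')=1\iff q=e(q',z_t),$$
$$R_e(q,q')=1\iff q=e(q',r)\text{ for some }r\in Q_t.$$

A word $w$ of steps, read from the top, describes a tree with a hole. Let $Z_w$ and $R_w$ be the corresponding matrix products. With $X=0$ on the hanging trees, $R_w(q,q')=1$ says that some choice of $Y$ on them takes state $q'$ at the hole to state $q$ at the top. The matrix $Z_w$ says the same for $Y=0$.

The pairs $(Z_w,R_w)$ form a finite monoid that does not depend on $G$. Each edge $(A,i)$ is a step with hanging tree $T_{A_{1-i}}$, and its matrices can be read from the tables. Make this monoid a component of $h$.

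*Exits.* Call a pair of states $(q,q')$ *live* if $q'$ is reached on some tree, and $q$ at the hole of some tree leads to acceptance. In both conditions the trees may carry arbitrary assignments $X,Y$.

An *exit* of $w$ for $(q,q')$ is a factorization $w=uev$, with $e=(b,i,t)$, together with states $p'$ and $r\in Q_t\setminus\{z_t\}$ such that
$$Z_u\bigl(q,e(p',r)\bigr)=1\qquad\text{and}\qquad R_v(p',q')=1.$$
If $R_w(q,q')=1$ and $Z_w(q,q')=0$, then an exit exists. To see this, take a witnessing run and the topmost hanging tree $t$ whose state is not $z_t$.

**Claim.** *If $(q,q')$ is live, the factorization of an exit is unpumpable.*

Suppose it is pumpable. Projecting to our finite monoid gives a word $s$ of steps with $Z_{ues}=Z_u$ and $R_{sev}=R_v$. Consider the word $uesev$, with $X=0$ on all hanging trees.

- Since $R_{sev}=R_v$, there is a run from $q'$ to $q$ in which the tree hanging at the first displayed $e$ has state $r$.
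- Since $Z_{ues}=Z_u$, there is a run from $q'$ to $q$ in which that tree has state $z_t$, and the tree at the second displayed $e$ has state $r$.

These runs use different assignments $Y$. By liveness, we can complete both in the same way, above and below, to accepting runs. This gives one tree and one $X$ with two different $Y$, a contradiction. The claim follows.

Hence Lemma 4(c) finds an exit for a live pair in constant time, whenever one exists. We simply test the listed factorizations using their stored matrices.

*Filling a path.* Let $w$ be a path from $A$ to $B$, let $(q,q')$ be live with $R_w(q,q')=1$, and let $H$ be a handle on $T_B$. The procedure $\mathrm{fill}(w,q,q',H)$ extends $H$ to $T_A$ by values of $Y$ on the hanging trees that take $q'$ to $q$.

If $Z_w(q,q')=1$, it returns $\mathrm{prefix}(w,H)$. Otherwise it finds an exit $w=uev$, with $e=(C,i)$ and states $p',r$. It sets
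$$H_i=\mathrm{fill}(v,p',q',H),\qquad H_{1-i}=\mathrm{wit}(C_{1-i},r),$$
and returns $\mathrm{prefix}(u,\mathrm{join}(C,H_0,H_1))$.

The pair $(p',q')$ is again live, and $v$ is shorter than $w$, so the recursion is valid. Every call except the last adds a nonzero assignment on a new hanging tree. The time is therefore $O(1)$ plus $O(1)$ per leaf added to the support.

*The algorithm.* Let $X$ be an assignment on $T_A$. If $X=0$, return $\mathrm{wit}(A,r)$ for an accepting $r\in Q_{T_A}$, or report that there is none. Otherwise make three passes over the handle, viewed as a tree.

1. Going up, compute the sets of states obtainable at the bottom and at the top of each stored path $w$, with the given $X$ and arbitrary $Y$. The bottom set comes from the leaf value or from the top sets of the two child records. The top set is obtained through $R_w$, since $X$ vanishes on the trees hanging from $w$. If no accepting state is obtainable at the root, then $f(X)$ is undefined.
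2. Going down from an accepting state, choose consistent states $(q,q')$ at the two ends of each path, and a value of $Y$ at each leaf record. These choices extend to an accepting run, so all chosen pairs are live.
3. Going up, assemble a handle from the chosen leaf values, using join at branching records and fill along paths.

The resulting $Y$ is accepted together with $X$, so $Y=f(X)$. The first two passes take time $O(|X|)$ and the third takes time $O(|X|+|Y|)$. ∎

For finitely many formulas we include all their monoids in $h$. The output of one function can then be fed to any other. We can also test a fixed MSO property $\chi(X)$ in time $O(|X|+1)$, by using the formula $\chi(X)\wedge Y=0$.

### 4.3 Counting

**Proposition 7.** *Fix an MSO formula $\theta(X,y_1,\dots,y_k)$ in which the $y_i$ range over leaves. After $O(1)$ preprocessing per rule, the number of tuples $\bar y$ satisfying $\theta(X,\bar y)$ can be computed from a handle for $X$ in time $O(|X|+1)$.*

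*Proof.* We use counting matrices, as in [6, 14]. Take a deterministic automaton for $\theta$ that remembers which $y_i$ it has seen, and has no transition if one occurs twice.

Let $c_B(r)$ count the placements of some of the $y_i$ in $T_B$ that yield state $r$ when $X=0$. These vectors are computed in constant time per rule. For an edge $e=(A,i)$ put
$$S_e(q,q')=\sum_{r:\ e(q',r)=q}c_{A_{1-i}}(r).$$
For a path $w$, the product $S_w(q,q')$ counts the placements on its hanging trees that take $q'$ to $q$. Thus all entries are at most $(N+1)^k$.

Make $w\mapsto S_w$ a component of $h$, with values in the rational matrices. One upward pass over the handle now computes the number of placements yielding each state. It multiplies by $S_w$ along paths, and combines the two vectors through the transition function at branching records. Finally, sum over the accepting states. ∎

## 5. Enumeration

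**Proof of Theorem 1.** The first answer is a definable function of the zero assignment. The successor of an answer $X$ is defined by
$$\varphi(Y)\wedge\psi(X,Y)\wedge\neg\exists Z\,\bigl(\varphi(Z)\wedge\psi(X,Z)\wedge\psi(Z,Y)\bigr).$$
By Proposition 6, we obtain a handle for $X_1$ in time $O(|X_1|+1)$, or learn in constant time that there is no answer. For some constant $c$, passing from $X_i$ to $X_{i+1}$ takes at most $c(|X_i|+|X_{i+1}|+1)$ steps. Detecting that $X_i$ is last takes at most $c(|X_i|+1)$ steps.

The delay must not depend on the previous answer. So, once the handle for $X_i$ is ready, we first compute $|X_i|$ and run $c(|X_i|+1)$ steps of the successor computation. Then we suspend it, print $X_i$ by Lemma 5, and resume. At most $c|X_{i+1}|$ steps remain, and none remain if $X_i$ is last. This gives the stated delay.

There may be exponentially many answers in $N$, so memory must be reused for addresses to fit in machine words. We use standard lazy reference counting on records of one fixed size. A record whose count reaches zero goes onto a free list, and its outgoing references are released when it is reused. This costs constant time per operation.

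Fresh memory is taken only when the free list is empty. Since the pointer structure is acyclic, every record is then reachable. The paths stored in one handle are edge-disjoint in $T$, so they have total length $O(N)$. Hence the memory in use is polynomial in $N+|G|$. ∎

The proof uses only the first answer and the successor function. As in [12], it therefore also applies when only these are MSO-definable.

**Proof of Theorem 3.** Now we keep a single rope for the input word, with each letter annotated by its value in the current assignment $X$. The initial rope, for $X=0$, is built with one concatenation per rule.

The difference $Y$ between $X$ and its successor is an MSO-definable function of this annotated word. The first difference, $X_1$, is treated in the same way with its own formula. Enforce uniqueness of $Y$ on all words, and take a deterministic automaton for the resulting formula that reads from right to left.

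For an annotated letter $e$, let $Z_e$ describe the transitions with $Y=0$ at that position, and let $R_e$ describe those with any value of $Y$. Define exits as before, with a nonzero value of $Y$ in place of the state $r$. The Claim holds with the same proof: a pumpable exit gives two runs on $uesev$ whose values of $Y$ differ at the first $e$.

Let $q'$ be the initial state. If no accepting $q$ has $R_w(q,q')=1$ for the current word $w$, we stop. Otherwise we start from such a pair and repeatedly cut at exits, as in fill. This lists the support of $Y$ with its values, in constant time per position. Positions are known by including the length in $h$. We change the annotation of each exit letter and concatenate the pieces. This yields the next rope in time $O(|Y|+1)$. Memory is reused as above. ∎

## 6. Direct access

We prove Theorem 2. Every answer now has support of size at most $k$. By (F4), assume that $T$ has height $O(\log N)$. We may assume $k\ge1$ and $N\ge2$.

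Extend $\prec$ to all assignments into $\Gamma$ by putting the non-answers last, in lexicographic order. This order is still MSO-definable. Intervals refer to the extended order, so an interval between two answers contains only answers.

### 6.1 Colours and zigzags

An inner node $v$ divides the leaves into three *sides*: those below its left child, those below its right child, and the rest. For a set $U$ of leaves, write $\bar U$ for its complement. We write an assignment as $(a,b)$, where $a$ is its part on $U$ and $b$ is its part on $\bar U$.

Take a complete deterministic automaton whose state at the root of $(T,X,Y)$ tells whether $X\prec Y$, $X=Y$ or $X\succ Y$. It gives a *colour* to each ordered pair of partial assignments:

- on the leaves below a node, the colour is the state reached at that node;
- on the remaining leaves, it is the induced map from states at that node to states at the root.

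Let $\kappa\ge|\Gamma|$ be a constant bounding the number of colours. By construction:

> **(∗)** Partition the leaves into a side and its complement, or into the three sides of a node. The outcome of comparing $X$ with $Y$ depends only on the colours of $(X,Y)$ on the parts.

Let $U$ be a side or the complement of a side. A *$U$-zigzag* is a sequence $Z_1\prec\dots\prec Z_n$ such that

- $Z_n,Z_{n-2},\dots$ all agree on $\bar U$, and
- $Z_{n-1},Z_{n-3},\dots$ all agree on $U$.

Let $d_U(I)$ be the maximum length of a $U$-zigzag in the interval $I$.

**Lemma 8.**

*(a) $d_U(I)\le2\kappa$.*

*(b) Suppose $W_0\prec\dots\prec W_{\kappa+1}$ lie in $I$ and agree on $\bar U$. If each open interval $(W_{l-1},W_l)$ contains a $\bar U$-zigzag of length $n$, then $d_U(I)>n$.*

*Proof.* (a) A longer zigzag has at least $\kappa+1$ members $(a_i,b)$ with a common $b$. They are separated by members whose part on $U$ is a common $c$. Two of the pairs $(a_i,c)$ have the same colour. By (∗), the two corresponding members compare in the same way with every assignment whose part on $U$ is $c$. But one such assignment lies strictly between them, a contradiction.

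(b) Any two distinct elements form a zigzag, so assume $n\ge2$. Let $y$ be the common part of the $W_l$ on $\bar U$. Let $(a_l,b_l)$ be the next-to-last member of the zigzag in the $l$-th open interval.

There are $l<l'$ such that $(b_l,y)$ and $(b_{l'},y)$ have the same colour. By (∗), the assignment $(a_{l'},b_l)$ compares with each of $W_0,\dots,W_{\kappa+1}$ exactly as $(a_{l'},b_{l'})$ does. It therefore lies in the $l'$-th open interval.

Append it to the $l$-th zigzag. It agrees on $\bar U$ with the next-to-last member of that zigzag, so the result is a $U$-zigzag of length $n+1$. ∎

### 6.2 Choosing a direction

Let $o_U(I)=1$ if some member of $I$ vanishes on $U$, and $o_U(I)=0$ otherwise. For an inner node $v$ define
$$\Phi_v(I)=\sum_{U\text{ a side of }v}\bigl(d_U(I)+d_{\bar U}(I)+o_U(I)\bigr)\ \le\ 12\kappa+3 .$$
No term increases when $I$ shrinks.

For nonempty $I$, call a subinterval $J\subseteq I$ *full* if $\Phi_v(J)=\Phi_v(I)$. A full interval is nonempty, and every term has the same value on it as on $I$. Let $\mu_v(I)$ be the maximum number of pairwise disjoint full subintervals.

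**Lemma 9.** *There is a constant $\lambda$ such that, whenever $\mu_v(I)\ge\lambda$, some side $U$ of $v$ satisfies*
$$|U|\ge2,\qquad d_U(I)>d_{\bar U}(I),\qquad o_U(I)=0. \tag{1}$$

*Proof.* Let $U_1,U_2,U_3$ be the sides of $v$, and put $n=3\kappa+6$. List $\lambda$ disjoint full intervals in order, and pick an element from every second one. If $\lambda$ is large enough, Ramsey's theorem gives a subsequence $P_0\prec\dots\prec P_{n+1}$ with the following property. On each side, the colour of $(P_s,P_t)$ is the same for all $s<t$, and it is the same for all $s>t$. A full interval lies strictly between any two of these elements.

For $0\le i\le3$, let $V_i$ agree with $P_{n+1}$ on $U_1,\dots,U_i$ and with $P_0$ elsewhere. By (∗), $V_i$ compares in the same way with all of $P_1,\dots,P_n$. So it lies below all of them or above all of them. Since $V_0=P_0$ and $V_3=P_{n+1}$, there is an $i$ such that $V_{i-1}$ lies below and $V_i$ lies above. Put $U=U_i$.

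Let $Y_s$ agree with $P_s$ on $U$ and with $V_i$ on $\bar U$. For $1\le t\le n$, the pair $(Y_s,P_t)$ has the colours of $(V_{i-1},P_t)$ if $s<t$, and those of $(V_i,P_t)$ if $s>t$. Hence
$$P_{s-1}\prec Y_s\prec P_{s+1}\qquad(2\le s\le n-1).$$

The assignments $W_l=Y_{3l+2}$, for $0\le l\le\kappa+1$, lie in $I$ and agree on $\bar U$. Moreover
$$W_{l-1}\prec P_{3l}\prec P_{3l+1}\prec W_l,$$
so a full interval lies between consecutive ones. Lemma 8(b) gives $d_U(I)>d_{\bar U}(I)$. More than $|\Gamma|$ distinct assignments agree on $\bar U$, so $|U|\ge2$.

Finally, suppose $o_U(I)=1$. Then every full interval contains an assignment vanishing on $U$. Choosing one from every second full interval gives $\kappa+2$ assignments that agree on $U$ and are separated by full intervals. Lemma 8(b), applied to $\bar U$, gives $d_{\bar U}(I)>d_U(I)$, a contradiction. ∎

### 6.3 The search

We maintain an interval $I$ of answers containing $X_j$, and an inner node $v$, the *head*. Initially $I$ consists of all answers and $v$ is the root. Each round is of one of two kinds.

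- **Move.** If $\mu_v(I)\ge\lambda$, take the first side $U$ of $v$ satisfying (1). Move the head to its neighbour in the direction of $U$. Since $|U|\ge2$, this neighbour exists and is an inner node.
- **Pivot.** Otherwise let $P$ be the least element of $I$ such that $[\min I,P]$ is full. Compute the number $j'$ of answers $\preceq P$. If $j=j'$, return $P$. If $j<j'$, replace $I$ by $[\min I,P)$. If $j>j'$, replace $I$ by $(P,\max I]$.

The interval always contains $X_j$, so a returned answer is correct.

**Lemma 10.** *The search ends after $O(\log N)$ rounds.*

*Proof.* When the head moves down towards a side $U$, we have $o_U(I)=0$. So $X_j$ does not vanish on $U$. The head therefore only visits ancestors of the at most $k$ leaves in the support of $X_j$. These form a subtree with $O(\log N)$ nodes and edges.

Crossing an edge towards $U$ requires $d_U(I)>d_{\bar U}(I)$, and crossing back requires the opposite inequality. Since $I$ only shrinks, $d_U(I)+d_{\bar U}(I)$ strictly decreases between consecutive crossings of this edge. By Lemma 8(a), each edge is crossed at most $4\kappa+1$ times.

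Now fix a node $v$ and order the pairs $(\Phi_v(I),\mu_v(I))$ lexicographically. Shrinking $I$ never increases this pair. We check that a pivot round at $v$ that does not end the search strictly decreases it.

- The interval $[\min I,P)$ is not full, by the choice of $P$. So passing to it decreases $\Phi_v$.
- If passing to $(P,\max I]$ preserves $\Phi_v$, then it decreases $\mu_v$. Indeed, any family of disjoint full subintervals of $(P,\max I]$ can be enlarged within $I$ by $[\min I,P]$.

In a pivot round $\mu_v(I)<\lambda$. So there are at most $(12\kappa+4)\lambda$ pivot rounds at $v$. ∎

**Proof of Theorem 2.** It remains to implement a round in constant time. Encode $v$ by the leftmost leaf of its right subtree, from which $v$ is MSO-definable. The configuration $(\min I,\max I,v)$ is then an assignment with support of size at most $2k+1$.

For fixed $n$, the condition $d_U(J)\ge n$ is expressed in MSO from $v$ and the endpoints of $J$, by quantifying over $n$ assignments. By Lemma 8(a), only $n\le2\kappa$ matters. The value $o_U(J)$ is also definable. Hence so are fullness, the condition $\mu_v(I)\ge\lambda$, and (1).

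It follows that each of these is given by a fixed MSO-definable partial function:

- the initial configuration, as a function of the zero assignment;
- the configuration after a move, defined exactly when $\mu_v(I)\ge\lambda$;
- the pivot $P$;
- each of the two possible configurations after a pivot round.

All their inputs and outputs have bounded support, so Proposition 6 evaluates them on handles in constant time. Proposition 7 computes $j'$ in constant time. It also computes $m$, so invalid indices can be rejected.

By Lemma 10, we obtain a handle for $X_j$ in time $O(\log N)$. Lemma 5 prints it. Applying Proposition 6 to the successor or predecessor function continues the enumeration with constant delay. ∎

## 7. Consequences and scope

**Polyregular functions.** A polyregular function $f$ is given by an MSO interpretation [4]. The positions of $f(w)$ are tuples in a definable order, and their letters are definable properties of these tuples. So after $O(|G|)$ preprocessing of an SLP for $w$, *any* factor of $f(w)$ of length $\ell$ can be extracted in time $O(\log|w|+\ell)$. The corollary in [12] lists $f(w)$ from its beginning. The same extraction bound holds for forest-to-string MSO interpretations.

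**Graphs.** A graph is MSO-interpretable in any of its clique-width expressions, for each fixed width. Theorems 1 and 2 therefore hold for graphs of bounded clique-width given by an FSLP for such an expression. The variables range over vertices or vertex sets, and a vertex is named by its leaf in the expression.

**Updates.** Apart from the initial balancing, preprocessing takes constant time per rule and depends only on earlier rules. Relabelling a vertex of a balanced FSLP copies one path of $O(\log N)$ rules and preserves the height. So the structures of Theorems 1 and 2 support relabelling in time $O(\log N)$.

**Scope.** All bounds are in data complexity. We do not match the polynomial dependence on the automaton that [14] obtains for the lexicographic order. We make no claim about orders defined by numerical weights.
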